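\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\m}{\mathfrak m}
\newcommand{\sech}{\operatorname{sech}}
\title{Tails of the maximum of the characteristic polynomial\\ of random unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M_N$ be the maximum on the unit circle of the log-modulus of the characteristic polynomial of an $N\times N$ Haar unitary matrix. After centering at $m_N=\log N-\frac34\log\log N$, it is now known to converge in law. We find the order of both of its tails for finite $N$. The lower tail is doubly exponential: $-\log\P(M_N\le x)\asymp Ne^{-x}x^{-3/4}$ for all $x$ between a constant and $m_N$. The upper tail is determined up to constants for $x=O(\log N)$, and asymptotically for $1\ll x-m_N\ll\log N/\log\log N$. As a consequence we obtain the order of every real moment of $e^{M_N}$, with exact asymptotics up to and including the critical exponent $2$.

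The main new tool is a domination of the eigenvalue process by a determinantal process with finite range of dependence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let ${\rm U}_N$ be Haar distributed on the unitary group of size $N$, and put
\[
{\rm P}_N(z)=\det(1-z{\rm U}_N),\qquad M_N=\max_{|z|=1}\log|{\rm P}_N(z)|,\qquad n=\log N,\qquad m_N=n-\tfrac34\log n .
\]
Arguin, Belius and Bourgade \cite{ABB} proved that $M_N/\log N\to1$ in probability. This was the first step towards a conjecture of Fyodorov, Hiary and Keating \cite{FHK}, whose proof has recently been completed.

\begin{thm}[\cite{CMN,PZ2,LNPZ}]\label{thm:known}
The sequence $M_N-m_N$ is tight. There is a constant $\kappa>0$ such that it converges in law to $\log\kappa+\frac12(G_1+G_2)$, where $G_1,G_2$ are independent standard Gumbel variables.
\end{thm}

The limit has distribution function $2uK_1(2u)$ with $u=\kappa e^{-y}$. As $y\to\infty$, it exceeds $y$ with probability $\sim2\kappa^2ye^{-2y}$, and it is below $-y$ with probability $\exp(-(2\kappa+o(1))e^y)$. Theorem \ref{thm:known} only concerns levels at a bounded distance from $m_N$. In particular it gives no rate in the theorem of \cite{ABB}, and no information on moments. We estimate the law of $M_N$ uniformly in the level.

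One always has $M_N\ge\log2$, because the average of ${\rm P}_N$ over a suitable rotation of the $N$-th roots of unity equals $2$. Our first result covers all levels from just above this bound to $m_N$.

\begin{thm}[Lower tail]\label{thm:lower}
Let $x_0>\log2$. There are $c,C>0$ such that for all large $N$ and all $x_0\le x\le m_N$,
\[
\exp\big(-CNe^{-x}x^{-3/4}\big)\le\P(M_N\le x)\le\exp\big(-cNe^{-x}x^{-3/4}\big).
\]
\end{thm}

\begin{thm}[Upper tail]\label{thm:upper}
Write $x=m_N+y$ and
\[
\Pi=y\,n^{-3/2}\,Ne^{-x^2/n}=y\,e^{-2y-(x-n)^2/n}.
\]
\begin{enumerate}
\item[(i)] Let $A>1$. For large $N$, uniformly in $m_N+1\le x\le A\log N$, we have $\P(M_N>x)\asymp\Pi$.
\item[(ii)] If $y\to\infty$ and $y=o(\log N/\log\log N)$, then
\[
\P(M_N>m_N+y)\sim2\kappa^2\,y\,e^{-2y}e^{-y^2/\log N}.
\]
\end{enumerate}
\end{thm}

By (i), the formula in (ii) is false as soon as $\log N/\log\log N\ll y\le \log N$. For fixed $\e\in(0,1)$, the two theorems give the exact orders in the law of large numbers of \cite{ABB}:
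\[
-\log\P\big(M_N\le(1-\e)\log N\big)\asymp\frac{N^{\e}}{(\log N)^{3/4}},\qquad
\P\big(M_N>(1+\e)\log N\big)\asymp\frac{N^{-2\e-\e^2}}{\sqrt{\log N}} .
\]
They also determine the moments.

\begin{cor}\label{cor:moments}
For fixed real $q$, as $N\to\infty$,
\[
\E\max_{|z|=1}|{\rm P}_N(z)|^q\ \begin{cases}
\sim\kappa^q\,\Gamma(1-q/2)^2\,N^q(\log N)^{-3q/4}&\text{if }q<2,\\
\sim2\kappa^2N^2(\log N)^{-1/2}&\text{if }q=2,\\
\asymp N^{1+q^2/4}&\text{if }q>2.
\end{cases}
\]
Moreover $\E M_N-m_N\to\log\kappa+\gamma_{\rm Euler}$ and $\operatorname{Var}M_N\to\pi^2/12$.
\end{cor}

We do not obtain the leading constant in Theorem \ref{thm:lower}. The limit law suggests that it is $2\kappa$ when $x$ and $m_N-x$ are both large. The leading constant in Theorem \ref{thm:upper} outside the range of (ii), and the value of $\kappa$, also remain open.

\subsection{Relations to previous works.}
After \cite{ABB}, the second order of $M_N$ was found by Paquette and Zeitouni \cite{PZ1}, and tightness was proved by Chhaibi, Madaule and Najnudel \cite{CMN}. Convergence in law is due to Paquette and Zeitouni \cite{PZ2}, and the identification of the limit to Lambert, Najnudel, Paquette and Zeitouni \cite{LNPZ}. The last three papers treat all circular $\beta$-ensembles, whereas we only consider $\beta=2$. Theorems \ref{thm:lower} and \ref{thm:upper}(i) use only the tightness in Theorem \ref{thm:known}.

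For the Riemann zeta function, Arguin, Bourgade and Radziwi\l\l\ \cite{ABR} proved the analogue of Theorem \ref{thm:upper}(ii) up to multiplicative constants. Much higher levels, where $M_N$ is a power of $N$, were studied on the logarithmic scale in \cite{FGH}. The mechanism behind Theorem \ref{thm:lower} is that $\log|{\rm P}_N|$ has zero average on the circle. It is known from the small deviations of Gaussian multiplicative chaos \cite{LRV,BOW}. We are not aware of an earlier doubly exponential bound for $M_N$ at finite $N$.

\medskip\noindent{\it Notation.} We write $\|h\|$ for the distance from $h$ to $2\pi\mathbb Z$. The constants $c,C$ may change from line to line, and depend only on parameters declared to be fixed. We write $a\asymp b$ if $cb\le a\le Cb$, and $a\ll b$ if $a/b\to0$.

\subsection{Outline of the proofs.}
For the upper tail we follow \cite{CMN} in using the Szeg\H o recursion, which makes $\log|{\rm P}_N|$ at each point the endpoint of a random walk. We count high points whose walk stays below a curved barrier, as in Bramson's work \cite{Bra}. The ballot estimates, for one walk or two, come from an explicit supersolution of the heat equation. To get (ii), we show that $\P(M_N>x)/\Pi$ is asymptotically independent of $y$, by separating the last scales from the others as in \cite{BDZ}. Its value is then read from Theorem \ref{thm:known}.

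For the lower tail, cut the circle into $k$ arcs. The local maximum on an arc exceeds the local average by about $m_{N/k}$, and the local averages sum to zero. So $M_N$ can be much smaller than $m_{N/k}$ only if many arcs are atypical. To show that this has probability $e^{-k}$, we truncate the sine kernel at the scale of one arc. The resulting process is exactly independent on separated arcs, and it dominates the eigenvalue process up to a factor $e^{Ck}$. In the other direction, we leave the last $N-k$ steps of the recursion typical, and use the first $k$ steps to flatten the field. The cost is a Euclidean volume.

The lemmas on walks and on determinantal processes are stated where they are used, and proved in Section \ref{sec:est}.

\section{The upper tail}
\subsection{Setting.}
Let $\alpha_1,\dots,\alpha_N$ be independent. For $j<N$, $\alpha_j$ has density $\frac j\pi(1-|\alpha|^2)^{j-1}$ on the unit disc, and $\alpha_N$ is uniform on the unit circle. Let $\F_j=\sigma(\alpha_1,\dots,\alpha_j)$. Define $Q_0=1$ and
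\begin{equation}\label{eq:rec}
Q_j(z)=Q_{j-1}(z)-\alpha_jz^j\,\overline{Q_{j-1}(1/\bar z)} .
\end{equation}
By Killip and Nenciu \cite{KN} (see \cite[Section 2.1]{CMN}), $Q_N$ has the law of ${\rm P}_N$, and we identify the two. The law of $(Q_j)$ is invariant under rotations of $z$. At $z=e^{\ii h}$,
\begin{equation}\label{eq:phase}
Q_j=Q_{j-1}\big(1-\alpha_je^{\ii\psi_j(h)}\big),\qquad e^{\ii\psi_j(h)}=e^{\ii jh}\,\overline{Q_{j-1}}/Q_{j-1}.
\end{equation}
Hence, for each $h$, $X_j(h)=\log|Q_j(e^{\ii h})|$ is a walk with independent centered increments distributed as $\log|1-\alpha_j|\le\log2$. We use the time $t_j=\log(j+1)$, so that $t_{N-1}=n$. For bounded $s\ge0$ and $j\le N$,
\begin{equation}\label{eq:mom}
\M_j(s):=\E|Q_j(1)|^s\asymp e^{s^2t_j/4},
\end{equation}
because $\E|1-\alpha_j|^s=\Gamma(j+1)\Gamma(j+1+s)/\Gamma(j+1+s/2)^2$ for $j<N$. In particular $\M_j(2)=(j+2)/2$ for $j<N$.

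We also use solutions of \eqref{eq:rec} started at a time $k$ from a nonzero constant. They are polynomials of degree at most $j$ and satisfy \eqref{eq:phase}. The law of their moduli does not depend on the argument of the constant.

By Bernstein's inequality, a polynomial $p$ of degree at most $d$ satisfies
\begin{equation}\label{eq:bern}
|p|\ge(1-d\delta)\max_{|z|=1}|p|\quad\text{at the points of the circle within angle $\delta$ of a maximizer.}
\end{equation}

In the next two lemmas, $L\ge2$ is fixed.

\begin{lem}[Barrier estimate]\label{lem:barrier}
Let $k\le l<N$, $x\in\mathbb R$, $g\ge0$, $0\le\sigma\le L$, $0\le\lambda\le1$ and $1\le s\le L$. Put
\[
\beta(t)=x+g-\sigma(t_l-t)+\lambda\log(1+t_l-t),\qquad\tau=1+t_l-t_k,
\]
\[
\mathcal A(h)=\{X_j(h)\le\beta(t_j)\text{ for }k\le j\le l,\ X_l(h)\ge x\},
\]
\[
\Psi(h)=(1+g)^{10}\,\big(1+\beta(t_k)-X_k(h)\big)_+\,\tau^{-3/2}\,e^{-s(x-X_k(h))+s^2\tau/4}.
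\]
Then $\P(\mathcal A(h)\mid\F_k)\le C\Psi(h)$. If $k\|h-h'\|\ge1$ or $k=l$, then $\P(\mathcal A(h)\cap\mathcal A(h')\mid\F_k)\le C\Psi(h)\Psi(h')$. The same holds for solutions started from a constant at time $k$.
\end{lem}

\begin{lem}[Local limit below a line]\label{lem:llt}
Fix a smooth nonzero $\rho\ge0$ supported in $[-1,1]$. Let $l<N$, $t_*=t_l$ and $\ell(t)=a+\sigma t$, with $0\le\sigma\le L$ and $t_*/2\le\ell(t_*)\le Lt_*$. For $2\le g\le\sqrt{t_*}$, put
\[
I=\E\big[\rho(\ell(t_*)-X_l(0)-g);\ X_j(0)\le\ell(t_j)\text{ for }j\le l\big],
\]
\[
I_0=\int\rho(g'-g)\,\frac{1-e^{-4ag'/t_*}}{\sqrt{\pi t_*}}\,e^{-(\ell(t_*)-g')^2/t_*}\,dg'.
\]
Then $I\asymp I_0$ when $a$ is large enough. If $a\to\infty$, $g\to\infty$ and $\ell(t_*)/t_*\to1$, then $I\sim I_0/2$.
\end{lem}

\subsection{Upper bound.}
Fix a starting time $k<N$ and let $r=n-t_k$. For $3/2\le s\le L$ and $b\ge0$, define the concave barrier
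\begin{equation}\label{eq:B}
B(t)=b+\sigma t+\lambda\log\frac{1+r-t}{1+r}\quad(0\le t\le r),\qquad\sigma=\frac1s+\frac s4,\quad\lambda=\frac3{2s}.
\end{equation}
Let $\mu_t=(1+t)(1+r-t)/(1+r)$, which is at least $1$ and at least $\frac12(1+\min(t,r-t))$. For $t'\le t$ we have $B(t')\le B(t)-\sigma(t-t')+\lambda\log(1+t-t')$, and the right side equals $b+\lambda\log\mu_t$ at $t'=0$. Since $s\sigma-s^2/4=1$, Lemma \ref{lem:barrier} gives, for a walk with $X_k=0$, for $t=t_l-t_k$ and $g\ge0$,
\begin{equation}\label{eq:one}
\P\big(X_j\le B(t_j-t_k)\text{ for }k\le j\le l,\ X_l\ge B(t)-g\big)\le C(1+g)^{10}e^{sg}(1+b)e^{-sb}e^{-t}\mu_t^{-5/4}.
\end{equation}

The weight $w$ in the next statement will be needed for the lower tail.

\begin{prop}\label{prop:cross}
Let $(Q_j)$ be started at time $k$ from a constant of modulus one. Let $w$ be a polynomial of degree at most $k$ with $|w(e^{\ii h})|\le(1+k\|h-h_0\|)^{-1}$ for some $h_0$. Then
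\[
\P\Big(\max_{|z|=1}\log|wQ_j|>B(t_j-t_k)\text{ for some }k\le j<N\Big)\le C(1+b)e^{-sb}.
\]
\end{prop}
\begin{proof}
Group the indices $j>k$ according to the value of $\lceil t_j-t_k\rceil$. Consider one group, with last index $l$ and $t=t_l-t_k$. Suppose that the first crossing occurs at an index $j$ of this group.

By \eqref{eq:bern}, a grid of $20l$ equally spaced points contains an $\F_j$-measurable point $h$ at which $\log|wQ_j|\ge B(t_j-t_k)-1$. The walk at $h$ was below the barrier before $j$, and it rises by at most $\log2$ in one step. By Kolmogorov's inequality, it moves by at most $C$ between $j$ and $l$ with conditional probability at least $1/2$. In that case the event in \eqref{eq:one} occurs at $h$, with $g=O(1)$ and with $b$ replaced by $b+O(1)-\log|w(e^{\ii h})|$. The first crossing therefore falls in this group with probability at most
\[
C(1+b)e^{-sb}e^{-t}\mu_t^{-5/4}\sum_h|w|^s\big(1+\big|\log|w|\big|\big)\le C(1+b)e^{-sb}\mu_t^{-5/4},
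\]
because the sum over the grid is $O(l/(k+1))=O(e^t)$. Now sum over the groups.
\end{proof}

For the rest of this section, $m_N+1\le x\le An$, and we take $L=2A+2$, $k=0$, $s=2x/n$ in \eqref{eq:B}. We choose $b$ so that $B(n)=x$. Then
\begin{equation}\label{eq:b}
B(t)=x-\sigma(n-t)+\lambda\log(1+n-t),\qquad sb=2y+\frac{(x-n)^2}n+O(1/n).
\end{equation}
Thus $b\asymp y$ and $(1+b)e^{-sb}\asymp\Pi$. Since $X_N\le X_{N-1}+\log2$, Proposition \ref{prop:cross} with $w=1$ and $b-\log2$ in place of $b$ gives the upper bound in Theorem \ref{thm:upper}(i). (If $b<\log2$, then $\Pi\asymp1$ and there is nothing to prove.)

\subsection{Lower bound.}
Fix an integer $J\ge1$, and numbers $D\ge1$ and $|u|\le1$. Let $\mathcal H$ be the grid of $JN$ equally spaced angles, and put
\[
\mathcal E(h)=\mathcal E_{u,D}(h)=\{X_j(h)\le B(t_j)+D\text{ for }j<N,\ X_N(h)>x+u\}.
\]
To a pair $(h,h')\in\mathcal H^2$, possibly with $h=h'$, attach the branching index $k=\min(\lceil1/\|h-h'\|\rceil,N-1)$. For $0\le i\le n$, let $\Sigma_i$ be the sum of $\P(\mathcal E(h)\cap\mathcal E(h'))$ over the pairs with $\lfloor t_k\rfloor=i$.

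\begin{lem}\label{lem:pairs}
We have $\Sigma_i\le C\,\Pi\,(1+\min(i,n-i))^{-5/4}$. For fixed $i$, $\Sigma_i=o(\Pi)$ as $y\to\infty$.
\end{lem}
\begin{proof}
Let $t=t_k$ and $z(h)=B(t)+D-X_k(h)$. Apply Lemma \ref{lem:barrier} from time $k$ to time $N-1$, with target $x+u-1$. By \eqref{eq:b}, $\Psi(h)\le C(1+z(h))e^{-sz(h)}e^{-(n-t)}$ when $z(h)\ge0$. By Cauchy--Schwarz and rotation invariance,
\[
\P(\mathcal E(h)\cap\mathcal E(h'))\le Ce^{-2(n-t)}\,\E\big[(1+z(0))^2e^{-2sz(0)};\ X_j(0)\le B(t_j)+D\text{ for }j\le k\big].
\]
Splitting according to $\lceil z(0)\rceil$ and using \eqref{eq:one}, the expectation is at most $C\Pi e^{-t}\mu_t^{-5/4}$. There are $O(N^2e^{-i})$ pairs, which proves the first claim. For bounded $t$, the expectation is also at most $C\E e^{-(s+1/4)z(0)}\le Ce^{-(s+1/4)b}=o(\Pi)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:upper}(i)]
By monotonicity we may assume that $y$ is large. Take $J=1$, $u=0$, $D=4$, and let $Z$ count the $h\in\mathcal H$ for which $\mathcal E(h)$ occurs. The chord from $(0,b+4)$ to $(n,x+4)$ lies below $B+4$. By Lemma \ref{lem:llt} with $g=2$, the walk stays below this chord and satisfies $X_{N-1}\ge x+1$ with probability at least $cy\,n^{-3/2}e^{-x^2/n}=c\Pi/N$. The last increment is nonnegative with probability $2/3$. So $\E Z\ge c\Pi$, while $\E Z^2\le C\Pi$ by Lemma \ref{lem:pairs}. Hence $\P(Z\ge1)\ge(\E Z)^2/\E Z^2\ge c\Pi$.
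\end{proof}

\subsection{Exact asymptotics.}
We prove Theorem \ref{thm:upper}(ii). Let $y\to\infty$ with $y=o(n/\log n)$. Then $b\sim y$ and $\Pi\sim ye^{-2y-y^2/n}$. Choose $K$ such that $T=n-t_K$ satisfies
\[
\log n\ll\sqrt T\ll\min\big(n/y,(\log n)^2\big).
\]
In particular $|s-2|\sqrt T\to0$. Fix $0<\e<1/10$, $D\ge2$, and $J$ with $-\log(1-\pi/J)\le\e$. Cut $\mathcal H$ into blocks of $\lfloor n\rfloor$ consecutive points, with at most one shorter block. Let $\mathcal I$ be the block starting at $0$, and put
\[
p(u,D)=\frac{JN}{\lfloor n\rfloor}\,\P\Big(\bigcup_{h\in\mathcal I}\mathcal E_{u,D}(h)\Big).
\]

\noindent{\it Step 1: reduction to one block.} Among the pairs with $\lfloor t_k\rfloor=i$ at a given distance, a proportion $O(e^{n-i}/n)$ lies in different blocks. By Lemma \ref{lem:pairs} and dominated convergence, the sum of $\P(\mathcal E(h)\cap\mathcal E(h'))$ over pairs in different blocks is $o(\Pi)$. The short block contributes $O(n\Pi/N)$. So Bonferroni's inequalities give $\P(\bigcup_{\mathcal H}\mathcal E_{u,D}(h))=p(u,D)+o(\Pi)$. Together with \eqref{eq:bern} and Proposition \ref{prop:cross}, this yields
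\begin{equation}\label{eq:step1}
p(u,D)-o(\Pi)\le\P(M_N>x+u),\qquad\P(M_N>x)\le p(-\e,D)+(C_1e^{-D}+o(1))\Pi,
\end{equation}
where $C_1$ does not depend on $D$ or $\e$.

\medskip\noindent{\it Step 2: the first $K$ steps are constant on a block.} Let $\tilde Q_j$ be the constant $Q_j(1)$ for $j\le K$, and let it follow \eqref{eq:rec} afterwards. Fix $h\in\mathcal I$, evaluate at $e^{\ii h}$, and consider the martingale $\Delta_j=Q_j-\tilde Q_j$. Bernstein's inequality in $L^s$ and rotation invariance give
\[
\E|\Delta_j|^s\le(Kh)^s\M_j(s)
\]
for $j\le K$. This persists for $j>K$, because $\Delta_j$ then solves \eqref{eq:rec} at the point $e^{\ii h}$.

Let $\nu$ be the first $j$ with $|\Delta_j|>\frac\e2|Q_j|$. Since $|Q_j|^s/\M_j(s)$ is a martingale,
\[
\P(X_N(h)>x-2,\ \nu\le N)\le Ce^{-sx}\M_N(s)\,\E\Big[\frac{|\Delta_\nu|^s}{\M_\nu(s)};\ \nu\le N\Big]\le Ce^{-x^2/n}\,n\,(Kh)^s .
\]
For the last bound, apply optional stopping to the submartingale $|\Delta_j|^s$ on each unit interval of time. As $Kh\le Cne^{-T}$, the right side is $o(\Pi/N)$. The same holds with $Q$ and $\tilde Q$ exchanged. So replacing $Q$ by $\tilde Q$ in $p(u,D)$ costs a shift of $u$ and $D$ by $\e$, and an error $o(\Pi)$.

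\medskip\noindent{\it Step 3: integrating out the first $K$ steps.} Start \eqref{eq:rec} at time $K$ from the constant $e^{-T-g}$. Let $H_{u,D}(g)$ be the probability that some $h\in\mathcal I$ satisfies $X_N(h)>u$ and
\[
X_j(h)\le D-(n-t_j)+\tfrac34\log(1+n-t_j)\quad\text{for }K\le j<N.
\]
This function does not depend on $y$. It vanishes for $g\le-\frac12\log n$. Lemma \ref{lem:barrier}, with $2+T^{-1/2}$ in place of $s$, gives
\begin{equation}\label{eq:H}
H_{u,D}(g)\le Cn\,(|g|+\log n)\,T^{-3/2}e^{-T-2g-g/\sqrt T}.
\end{equation}
On $[t_K,n]$, we have $B(t)=x-(n-t)+\frac34\log(1+n-t)+o(1)$. So, up to another shift by $\e$, the conditional probability given $\F_K$ of the part of the event after time $K$ is $H_{u,D}(Y)$, where $Y=x-T-X_K(0)$. Fix a smooth probability density $\rho$ supported in $[-\e,\e]$. Then
\[
\int H_{u+\e,D-\e}(g)\rho(Y-g)\,dg\le H_{u,D}(Y)\le\int H_{u-\e,D+\e}(g)\rho(Y-g)\,dg .
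\]
It remains to estimate $\pi(g)=\E[\rho(Y-g);\ X_j(0)\le B(t_j)+D'\text{ for }j\le K]$, with $D'=D\pm\e$.

On $[0,t_K]$, the barrier $B+D'$ lies between its chord and the line $b+D'+\sigma t$. Both lines start at height $\sim y$ and end at height $x-T+O(\log n)$. With $d=x-n$,
\[
\frac{(x-T-g)^2}{n-T}=n-T+2d-2g+\frac{(d-g)^2}{n-T},
\]
and $|d|\sqrt T/n\to0$. Lemma \ref{lem:llt} therefore gives, uniformly for $g/\sqrt T$ in compact subsets of $(0,\infty)$,
\[
\pi(g)\sim c_\rho\,\frac\Pi N\,g\,e^{T+2g},\qquad c_\rho=\frac2{\sqrt\pi}\int\rho(v)e^{2v}dv .
\]
For $-\frac12\log n\le g\le n^{1/3}$, the same lemma applied to the upper line gives
\[
\pi(g)\le C\,\frac\Pi N\,(|g|+\log n)\,e^{T+2g+|g|/(2\sqrt T)}.
\]
For $g\ge n^{1/3}$, Markov's inequality and \eqref{eq:mom} give $\pi(g)\le Cn^{3/2}\Pi N^{-1}e^{T+2g+|s-2|g}$, and this range is negligible by \eqref{eq:H}. On the remaining range, \eqref{eq:H} provides an integrable majorant in the variable $g/\sqrt T$. Setting
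\[
\Lambda_N(u,D)=\frac{c_\rho J}{\lfloor n\rfloor}\int_0^\infty g\,e^{T+2g}H_{u,D}(g)\,dg,
\]
we conclude that
\begin{equation}\label{eq:step3}
\Lambda_N(u+3\e,D-3\e)-o(1)\le\frac{p(u,D)}\Pi\le\Lambda_N(u-3\e,D+3\e)+o(1).
\end{equation}

\noindent{\it Step 4: conclusion.} Let $y'$ be a second sequence with the same properties as $y$, and choose $K$ suitable for both. The quantity $\Lambda_N$ is the same for the two sequences. So \eqref{eq:step1} and \eqref{eq:step3} give
\[
\frac{\P(M_N>m_N+y)}{\Pi(y)}\le\Lambda_N(-4\e,D+3\e)+C_1e^{-D}+o(1)\le\frac{\P(M_N>m_N+y'-7\e)}{\Pi(y')}+C_1e^{-D}+o(1).
\]
If $y'\to\infty$ slowly enough, Theorem \ref{thm:known} shows that the last fraction tends to $2\kappa^2e^{14\e}$. Letting $D\to\infty$ and $\e\to0$ gives the upper bound in (ii). The same inequality with $(y',y+7\e)$ in place of $(y,y')$ gives the lower bound.\qed

\section{The lower tail}
For $r>0$, let $\m(r)=\log r-\frac34\log(1+\log_+r)$. As a function of $\log r$, its slope lies in $[\frac14,1]$, and $\m(N)=m_N+o(1)$.

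\begin{prop}\label{prop:lower}
There is $C$ such that for all integers $1\le k\le N/4$,
\[
\text{\rm(a)}\quad\P\big(M_N\le\m(N/k)-C\big)\le e^{-k},\qquad\text{\rm(b)}\quad\P\big(M_N\le\m(N/k)+C\big)\ge e^{-Ck}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $r=e^xx^{3/4}$. Then $1\le r\le N$ and $\m(r)=x+O(1)$. For the upper bound, use (a) with $k=\lfloor cN/r\rfloor$ and $c$ small. If this $k$ is zero, then $N/r=O(1)$, and it is enough that $\P(M_N\le m_N)\le1-c$, by Theorem \ref{thm:upper}(i).

For the lower bound, use (b) with $k=\lceil C'N/r\rceil$ and $C'$ large. This is allowed when $x$ exceeds a constant. For bounded $x\ge x_0$, Lemma \ref{lem:volume} below shows that $|Q_{N-1}-1|\le\e$ on the circle with probability at least $(c\e^2)^N$. On this event $M_N\le\log2+\e$.
\end{proof}

\subsection{Upper bound.}
Rescale the eigenangles to points $x_1,\dots,x_N$ of $\T_N=\mathbb R/N\mathbb Z$. They form the determinantal process with kernel $\frac1N\sum_{p=0}^{N-1}e^{2\pi\ii p(u-v)/N}$, whose law we call $\P_N$. We have
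\[
M_N=\max_uX(u),\qquad X(u)=\sum_j\log|2\sin(\pi(u-x_j)/N)|.
\]
For smooth real $F$ on $\T_N$ with mean zero,
\begin{equation}\label{eq:szego}
\E\exp\Big(\sum_jF(x_j)\Big)\le e^{\|F\|_*^2},\qquad\|F\|_*^2=\sum_{p\ge1}p\,|\hat F(p)|^2 .
\end{equation}
Indeed the left side is a Toeplitz determinant, which increases with $N$ to the limit given by the strong Szeg\H o theorem \cite[Chapter 6]{Simon}.

\medskip\noindent{\it A process with finite range.} Fix a smooth even function $\chi$ supported in $[-1,1]$, with $\chi(0)=1$ and $\hat\chi\ge0$. For $0<R\le\infty$, let $\Q_R$ be the determinantal process on $\mathbb R$ with kernel $\mathcal K_R(u-v)$, where
\[
\mathcal K_R(u)=\chi(u/R)\int_0^1e^{2\pi\ii\xi u}d\xi .
\]
It exists because $0\le\hat{\mathcal K}_R\le1$, and $\Q_\infty$ is the sine process. For $R\le N/4$, let $\Q_{R,N}$ be the process on $\T_N$ with the periodized kernel. Under $\Q_R$ or $\Q_{R,N}$, the configurations in sets at mutual distance at least $R$ are independent, since the correlation functions factorize. The two processes agree on intervals of length $3R$.

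\begin{lem}[Domination]\label{lem:dom}
If $1\le R\le N/4$, then $\P_N\le e^{CN/R}\,\Q_{R,N}$ as measures.
\end{lem}

\begin{lem}[Local comparison]\label{lem:tv}
If $R'\le R\le\infty$, the restrictions of $\Q_R$ and $\Q_{R'}$ to a bounded Borel set $E$ are at total variation distance at most $C|E|/R'$. If $N'\ge8a$, the restrictions of $\P_{N'}$ and $\Q_\infty$ to $[-2a,2a]$ are at total variation distance at most $C(a/N')^2$.
\end{lem}

\noindent{\it Local fields.} Fix an even function $\varphi$ supported in $[-1,1]$, such that $\varphi(u)-\log|u|$ is smooth and $\int\varphi=0$. Define
\[
Y_a(u)=\sum_j\varphi\big((u-x_j)/a\big).
\]
On $\T_N$, for $a\le N/4$, the remainder is $S_a(u):=X(u)-Y_a(u)=\sum_jf_a(u-x_j)$. Here $f_a$ is smooth with mean zero, and
\begin{equation}\label{eq:omega}
\hat f_a(p)=-\frac{\omega(a|p|/N)}{2|p|},\qquad\omega(\xi)=1+2\xi\hat\varphi(\xi).
\end{equation}
The function $\omega$ is $1+O(\xi)$ near $0$ and decays faster than any power at infinity.

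Call the interval $[v-a,v+a]$ \emph{high} if the maximum of $Y_a$ on it is at least $\m(a)-C_0$. This depends only on the points in $[v-2a,v+2a]$. The constant $C_0$ is fixed by the next lemma.

\begin{lem}\label{lem:high}
There are $C_0,c_0>0$ such that $\Q_\infty([-a,a]\text{ is high})\ge c_0$ for all $a>0$.
\end{lem}
\begin{proof}
If $a\le1/8$, the interval $[-2a,2a]$ is empty with probability at least $1/2$, and then $Y_a=0\ge\m(a)$ on $[-a,a]$. Otherwise, fix a small $\delta\le1/8$ and let $N'=\lceil a/\delta\rceil$, so that $\delta/2\le a/N'\le\delta$. We work under $\P_{N'}$.

Since $\E|\operatorname{Tr}{\rm U}_{N'}^p|^2\le p$, \eqref{eq:omega} gives $\E\max|S_a|\le C(\delta)$. By the tightness in Theorem \ref{thm:known}, there is $C_0=C_0(\delta)$ such that $\max_{\T_{N'}}Y_a\ge\m(a)-C_0$ with probability at least $1/2$. The circle is covered by at most $2/\delta$ translates of $[-a,a]$, so $[-a,a]$ is high with probability at least $\delta/4$. By Lemma \ref{lem:tv}, the probability under $\Q_\infty$ is at least $\delta/4-C\delta^2$. This is positive for small $\delta$.
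\end{proof}

Given $R$ and an integer $t\ge1$, the \emph{intervals of level $t$} are the $t$ intervals of radius $a=Re^{-2t}$ centered at $5qRe^{-t}$, $1\le q\le t$. Let $\tau$ be the smallest level that has a high interval. It depends only on the points in $[0,3R]$.

\begin{lem}\label{lem:tau}
Uniformly in $R$, we have $\Q_R(\tau>t)\le Ce^{-ct}$.
\end{lem}
\begin{proof}
Let $R'=Re^{-t}$. The doubled intervals of level $t$ are at mutual distance at least $R'$. Under $\Q_{R'}$ the intervals are therefore high independently, each with probability at least $c_0-Ce^{-t}$ by Lemmas \ref{lem:tv} and \ref{lem:high}. Passing from $\Q_{R'}$ to $\Q_R$ on the union of the doubled intervals costs at most $Cte^{-t}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(a)]
Let $R=N/(4k)$. For $0\le i<k$, let $\tau_i$ be the variable $\tau$ for the translated interval $[4Ri,4Ri+3R]$. Under $\Q_{R,N}$ the $\tau_i$ are independent. Lemmas \ref{lem:dom} and \ref{lem:tau} give $\E\exp(c\sum\tau_i)\le e^{Ck}$. Hence, for a large constant $C_1$,
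\begin{equation}\label{eq:sumtau}
\P\Big(\sum_i\tau_i>C_1k\Big)\le e^{-2k}.
\end{equation}

Call a deterministic family $(J_i)_{i<k}$ \emph{admissible} if $J_i$ is an interval of some level $l_i$ in the $i$-th translate, and $\sum l_i\le C_1k$. There are at most $e^{Ck}$ admissible families. Outside the event in \eqref{eq:sumtau}, one of them consists of high intervals.

Fix an admissible family, with centers $v_i$ and radii $a_i$. Let $V_i=S_{a_i}-S_R$, so that $X=Y_{a_i}+V_i+S_R$. Suppose that all the $J_i$ are high. Evaluate $X$ at a maximizer of $Y_{a_i}$ in $J_i$, and average over $i$. There is one such point in each arc $[4Ri,4R(i+1)]$, and $S_R$ has mean zero. So the values of $S_R$ at these points sum to at least $-\int|S_R'|$. As $\m(a_i)\ge\m(R)-2l_i$, we get
\begin{equation}\label{eq:Xi}
M_N\ge\m(R)-C_0-2C_1-\frac\Xi k,\qquad\Xi=\int_{\T_N}|S_R'|+\sum_i\Big(-V_i(v_i)+\int_{J_i}|V_i'|\Big).
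\end{equation}

We claim that $\E e^\Xi\le e^{Ck}$. Write $\int|S_R'|$ as the average over $w\in[0,4R]$ of $4R\sum_i|S_R'(w+4Ri)|$, and $\int_{J_i}|V_i'|$ as the average over $u_i\in J_i$ of $2a_i|V_i'(u_i)|$. Use Jensen's inequality, and $e^{|x|}\le e^x+e^{-x}$ for each of the $2k$ absolute values. By \eqref{eq:szego}, it then suffices to show that $\|F_1\|_*^2+\|F_2\|_*^2\le Ck$ for all choices of signs and points, where $\phi_i=f_{a_i}-f_R$ and
\[
F_1=\sum_i\pm4R\,f_R'(w+4Ri-\cdot),\qquad F_2=\sum_i\big(-\phi_i(v_i-\cdot)\pm2a_i\phi_i'(u_i-\cdot)\big).
\]
By \eqref{eq:omega}, and Parseval's identity on each period $k$ of the variable $p$,
\[
\|F_1\|_*^2=\frac{\pi^2}{k^2}\sum_{p\ge1}p\,\omega\Big(\frac p{4k}\Big)^2\Big|\sum_i\pm e^{2\pi\ii pi/k}\Big|^2\le Ck .
\]
Next, $\phi_i=\varphi(\cdot/R)-\varphi(\cdot/a_i)$ is supported in $[-R,R]$. So each point of $\T_N$ is in the support of a bounded number of terms of $F_2$. The quantity $\|F\|_*^2$ is the integral of $|F(u)-F(v)|^2$ against a positive kernel. Cauchy--Schwarz inside this integral, followed by \eqref{eq:omega}, gives
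\[
\|F_2\|_*^2\le C\sum_i\big(\|\phi_i\|_*^2+\|a_i\phi_i'\|_*^2\big)\le C\sum_il_i\le Ck .
\]
This proves the claim.

For a large constant $C_2$, it follows that $\Xi\le C_2k$ for all admissible families, except with probability $e^{-2k}$. Combining this with \eqref{eq:sumtau} and \eqref{eq:Xi} proves (a).
\end{proof}

\subsection{Lower bound.}
Let $\mathcal V_k$ be the class of positive functions on the circle such that $f(h)\le(1+k\|h-h'\|)f(h')$ for all $h,h'$.

\begin{lem}\label{lem:volume}
Let $1\le k<N$ and $f\in\mathcal V_k$. There is a polynomial $q$ of degree at most $k$, without zeros in the closed unit disc, such that $|q|\asymp f$ on the circle. If $\int\log f=0$, one can take $q(0)=1$, with $q=1$ when $f=1$, and then
\[
\P\big(|Q_k-q|\le\e|q|\text{ on the circle}\big)\ge(c\e^2)^k\qquad(0<\e<1).
\]
All constants are absolute.
\end{lem}
\begin{proof}
Let $\mathcal J\ge0$ be the Jackson kernel of degree at most $k$. It satisfies $\int\mathcal J=1$ and $\int(1+k\|h\|)^2\mathcal J\le C$, so $\mathcal J*f^2\asymp f^2$. By the Fej\'er--Riesz theorem, $\mathcal J*f^2=|q|^2$ with $q$ zero-free in the closed disc. If $\int\log f=0$, the mean value property gives $|q(0)|\asymp1$, and we divide by $q(0)$.

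By the Schur--Cohn criterion, $(\alpha_1,\dots,\alpha_k)\mapsto Q_k$ is a bijection onto the polynomials of degree at most $k$ that equal $1$ at $0$ and have no zero in the closed disc. The step $(Q_{j-1},\alpha_j)\mapsto Q_j$ has real Jacobian $(1-|\alpha_j|^2)^{j-1}$. So the coefficients of $Q_k$ are uniformly distributed on this set, with density $k!/\pi^k$. (This is equivalent to the law found in \cite{ZS}.) By Rouch\'e's theorem, $q+p$ is in the set whenever $\deg p\le k$, $p(0)=0$ and $|p|\le\e|q|$ on the circle. It remains to show that such $p$ fill a volume at least $(c\e^2/k)^k$.

Let $\vartheta(t)=t^3(1-t)^3$, $h_i=2\pi i/k$, and
\[
p(e^{\ii h})=\sum_{i=1}^ka_if(h_i)\,\mathcal D(h-h_i),\qquad\mathcal D(h)=\frac1k\sum_{j=1}^k\vartheta\Big(\frac j{k+1}\Big)e^{\ii jh}.
\]
Three summations by parts give $|\mathcal D(h)|\le C(1+k\|h\|)^{-3}$. Thus $|p|\le Cf\max|a_i|$, and every $a\in\mathbb C^k$ with $\max|a_i|\le c\e$ is allowed. The complex determinant of $a\mapsto p$ has modulus
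\[
k^{-k/2}\prod_j\vartheta\Big(\frac j{k+1}\Big)\prod_if(h_i)\ge c^kk^{-k/2},
\]
because $\sum\log f(h_i)=O(k)$. This gives the required volume.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}(b)]
Let $Q^{(1)}$ and $Q^{(\ii)}$ be the values at time $N-1$ of the solutions started at time $k$ from the constants $1$ and $\ii$. They are independent of $\F_k$. At each point of the circle, \eqref{eq:rec} is real-linear. Therefore
\[
|{\rm P}_N|\le2|Q_{N-1}|\le2|Q_k|\,W,\qquad W(h):=\max_{h'}\frac{|Q^{(1)}(e^{\ii h'})|+|Q^{(\ii)}(e^{\ii h'})|}{1+k\|h-h'\|}.
\]
By Lemma \ref{lem:volume}, for each $h_0$ there is a weight $w$ as in Proposition \ref{prop:cross} with $|w|\asymp(1+k\|h-h_0\|)^{-1}$. That proposition, with $s=2$, gives $\E(\log W(h_0)-\m(N/k))_+\le C$. So the average $\bar w$ of $\log W$ over the circle is at most $\m(N/k)+2C$ with probability at least $1/2$.

Condition on $\alpha_{k+1},\dots,\alpha_{N-1}$. The function $f=e^{\bar w}/W$ belongs to $\mathcal V_k$, and $\int\log f=0$. By Lemma \ref{lem:volume}, $|Q_k|\le Cf$ on the circle with conditional probability at least $e^{-Ck}$. On this event $M_N\le\bar w+C$.
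\end{proof}

\section{Moments}
\begin{proof}[Proof of Corollary \ref{cor:moments}]
Proposition \ref{prop:cross} with $s=2$ gives $\P(M_N>m_N+y)\le Cye^{-2y}$ for all $y\ge1$. Theorem \ref{thm:lower} and the bound $M_N\ge\log2$ give $\P(M_N\le m_N-y)\le\exp(-ce^y)$ for all $y\ge0$. So $e^{q(M_N-m_N)}$ is uniformly integrable for $q<2$, and so is every power of $M_N-m_N$. The claims on $q<2$, the mean and the variance now follow from Theorem \ref{thm:known}, since $\E e^{qG_1/2}=\Gamma(1-q/2)$.

For $q>0$, \eqref{eq:bern} gives $e^{qM_N}\le CN\int|{\rm P}_N|^q$, hence $\E e^{qM_N}\le CN^{1+q^2/4}$. For $q>2$, the matching lower bound follows by integrating $e^{qx}\P(M_N>x)$ over $|x-qn/2|\le\sqrt n$, using Theorem \ref{thm:upper}(i).

Finally,
\[
\E e^{2(M_N-m_N)}=2\int e^{2y}\,\P(M_N>m_N+y)\,dy .
\]
The range $y\le1$ contributes $O(1)$. The range $m_N+y\ge3n$ contributes $o(1)$, by the bound on the fourth moment. In between, put $y=v\sqrt n$. Part (i) of Theorem \ref{thm:upper} gives the majorant $Cve^{-v^2/2}$, and part (ii) gives the pointwise limit. So the integral is asymptotic to $4\kappa^2n\int_0^\infty ve^{-v^2}dv=2\kappa^2n$.
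\end{proof}

\section{Estimates on walks and determinantal processes}\label{sec:est}
\subsection{One step of the walk.}
Let $j<N$, and let $\zeta=\log(1-\alpha_je^{\ii\psi})$, $\zeta'=\log(1-\alpha_je^{\ii\psi'})$ for fixed $\psi,\psi'$. The power series of the logarithm and the density of $\alpha_j$ give
\begin{equation}\label{eq:incr}
\E\zeta=0,\qquad\E[\Re\zeta\,\Re\zeta']=\frac{\cos(\psi-\psi')}{2j}+O(j^{-2}),\qquad\E|\zeta|^pe^{C|\zeta|}=O(j^{-p/2}).
\end{equation}
The last bound is for fixed $p$ and $C$, and $j\ge j_0(C)$. Let $\mathcal L=\partial_t+\frac14\partial_X^2$.

Suppose that $\beta$ is a barrier with bounded slope, and that $G$ and $\bar G>0$ are smooth on $\{X\le\beta(t)+1\}$. Suppose also that their derivatives of order at most three are bounded by $C\bar G$. For $j\ge j_0$, a step from below the barrier stays in this region. Taylor's formula and \eqref{eq:incr} then give, on $\{X_{j-1}\le\beta(t_{j-1})\}$,
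\begin{equation}\label{eq:taylor}
\E[G(t_j,X_j)\mid\F_{j-1}]=\Big(G+\frac1j\mathcal LG+O(j^{-3/2}\bar G)\Big)(t_{j-1},X_{j-1}).
\end{equation}

\subsection{Proof of Lemma \ref{lem:barrier}.}
Splitting $X_l$ into unit intervals and summing a geometric series, we may replace the condition $X_l\ge x$ by $X_l\in[x,x+1]$.

\medskip\noindent{\it A supersolution.} Let $L'=8L+8$ and
\[
\Gamma(\tau,v)=\int\sech(L'u)\,(\pi\tau)^{-1/2}e^{-(v-u)^2/\tau}du\qquad(\tau\ge1).
\]
Then $\Gamma_\tau=\frac14\Gamma_{vv}$, and each derivative of $\Gamma$ is $O(\Gamma)$. The inequality $-v^2/\tau\le-sv+s^2\tau/4$ gives
\begin{equation}\label{eq:Gamma}
\Gamma(\tau,v)\le C\tau^{-1/2}e^{-sv+s^2\tau/4}.
\end{equation}
Also $\partial_v\log\Gamma=-2(v-\bar u)/\tau$, where $\bar u$ is the mean of the density proportional to $\sech(L'u)e^{(2vu-u^2)/\tau}$. This mean is bounded when $|v|\le(L+1)\tau$.

Let $\phi$ be smooth, concave and nondecreasing, equal to $w$ for $w\le1/2$ and constant for $w\ge1$. Let $\tau_0=C_*(1+g)^{10}$ with $C_*$ large. With
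\[
\tau=1+t_l-t,\quad v=x-X,\quad z=\beta(t)+2-X,\quad f(z)=z+\sqrt z,\quad a(\tau)=\tau_0e^{1-\tau^{-1/8}},
\]
define, for $z\ge1$,
\[
F(t,X)=\Gamma(\tau,v)\,\phi(w),\qquad w=a(\tau)f(z)/\tau .
\]
Each derivative of $F$ is $O(F)$, uniformly in $g$.

We check that $\mathcal LF\le0$. Where $w\ge1$, $F$ is a multiple of $\Gamma$ and $\mathcal LF=0$. Where $w<1$, we have $\tau>\tau_0$ and $z\le\tau$. Moreover $v=z+\sigma\tau-g-\lambda\log\tau+O(1)$, so $|v|\le(L+1)\tau$. By the concavity of $\phi$,
\begin{align*}
\mathcal LF&\le\Gamma\phi'(w)\Big(w_t+\frac14w_{XX}+\frac{v-\bar u}\tau w_X\Big)\\
&=\Gamma\phi'(w)\frac a\tau\Big(\frac{f-zf'}\tau+f'\,\frac{g+\lambda\log\tau+O(1)}\tau+\frac{f''}4-\frac{a'}af\Big).
\end{align*}
The last bracket is at most
\[
C\sqrt z\;\frac{1+g+\log\tau}\tau-\frac1{16}\big(z^{-3/2}+z\tau^{-9/8}\big).
\]
By the weighted AM--GM inequality, $z^{-3/2}+z\tau^{-9/8}\ge\sqrt z\,\tau^{-9/10}$. So the bracket is negative for $\tau\ge\tau_0$.

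Finally, $F(t_l,X_l(h))\ge c$ on the event considered. By \eqref{eq:Gamma}, $F(t_k,X_k(h))\le C\Psi(h)$ when $X_k(h)\le\beta(t_k)$.

\medskip\noindent{\it A reduction.} Let $k'\ge k$ with $t_{k'}-t_k=O(1)$. If $k'\ge l$, both claims follow from Markov's inequality, Cauchy--Schwarz and \eqref{eq:mom}. Otherwise, let $\Psi'$ be defined like $\Psi$ at time $k'$. By \eqref{eq:mom}, $\E[\Psi'(h)^2\mid\F_k]\le C\Psi(h)^2$ when $X_k(h)\le\beta(t_k)$. So it suffices to prove the claims from time $k'$. We may therefore assume that $k\ge j_0$ and, in the second claim, that $k\|h-h'\|$ exceeds a large constant.

\medskip\noindent{\it One point.} By \eqref{eq:taylor} with $G=\bar G=F$, the conditional expectation of $F(t_j,X_j(h))$, for the walk killed above the barrier, grows by a factor at most $1+Cj^{-3/2}$ at step $j$. The product of these factors is bounded, which proves the first claim.

\medskip\noindent{\it Two points.} We remove the oscillating covariance by a corrector. This is a form of the summation by parts used for Pr\"ufer phases in \cite{KS}; see \cite{AN} for related bounds on joint moments. Put $\theta=h-h'$, $\delta_j=\psi_j(h)-\psi_j(h')$, and
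\[
G_j=F(t_j,X_j(h))F(t_j,X_j(h')),\qquad H_j=F_X(t_j,X_j(h))F_X(t_j,X_j(h'))=O(G_j).
\]
While both walks are below the barrier, Taylor's formula and \eqref{eq:incr} give
\[
\E[G_j\mid\F_{j-1}]\le G_{j-1}+\frac{\cos\delta_j}{2j}H_{j-1}+Cj^{-3/2}G_{j-1}.
\]
By \eqref{eq:phase}, $\psi_{j+1}(h)=\psi_j(h)+h-2\Im\log(1-\alpha_je^{\ii\psi_j(h)})$. The first order terms have mean zero, so
\[
\E[H_je^{\ii\delta_{j+1}}\mid\F_{j-1}]=e^{\ii\theta}H_{j-1}e^{\ii\delta_j}+O(G_{j-1}/j).
\]
Define
\[
G^*_j=G_j+\frac{H_j}{2(j+1)}\,\Re\frac{e^{\ii\delta_{j+1}}}{1-e^{\ii\theta}} .
\]
Since $k\|\theta\|$ is large, $G^*_j$ lies between $G_j/2$ and $2G_j$. The cosine terms cancel, and
\[
\E[G^*_j\mid\F_{j-1}]\le\big(1+Cj^{-3/2}+Cj^{-2}\|\theta\|^{-1}\big)G^*_{j-1}.
\]
The product of these factors over $j>k$ is bounded, which proves the second claim.\qed

\subsection{Proof of Lemma \ref{lem:llt}.}
Write $z=\ell(t)-X$ and $\tau=t_*-t$. Let $U$ and $\bar U$ solve $U_\tau=\frac14U_{zz}$ on $\mathbb R$, with odd initial data given for $z>0$ by
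\[
e^{2\sigma z}\rho(z-g)\qquad\text{and}\qquad e^{2\sigma g}\big(\sech L'(z-g)-\sech L'(z+g)\big)
\]
respectively. Put
\[
G=e^{-2\sigma z-\sigma^2\tau}U(\tau,z),\qquad\bar G=e^{-2\sigma z-\sigma^2\tau}\bar U(\tau,z+2).
\]
Then $\mathcal LG=\mathcal L\bar G=0$, and $G\le0$ for $z\le0$. For $z\ge0$,
\begin{equation}\label{eq:G}
G(t,X)=\int\rho(g'-g)\,\frac{1-e^{-4zg'/\tau}}{\sqrt{\pi\tau}}\,e^{-(\ell(t_*)-g'-X)^2/\tau}dg',
\end{equation}
so $G(0,0)=I_0$. The function $\bar G$ is given by the same formula, with the line raised by $2$ and with $\rho$ replaced by a function bounded by $Ce^{-(L'-2L)|\cdot|}$.

The even $z$-derivatives of $U$ and $\bar U$ are odd solutions of the heat equation. Comparing initial data, each is $O(\bar U)$ on $z\ge0$. A positive function on $(0,\infty)$ with $|\bar U''|\le C\bar U$ has bounded logarithmic derivative on $[1,\infty)$, as the Riccati equation for $\bar U'/\bar U$ shows. Gronwall's lemma then gives $\bar U(\tau,|z'|)\le C\bar U(\tau,z+2)$ for $z\ge-1$ and $|z'-z|\le1$. Interpolating for the odd derivatives, we find that each derivative of $G$ and $\bar G$ is $O(\bar G)$ on $z\ge-1$.

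Fix a large $j_1\ge j_0$. If $a>j_1$, the walk cannot cross the line before $j_1$. Let $\nu$ be the minimum of $l$ and the first crossing time. Apply \eqref{eq:taylor} first to $\bar G$ and then to $G$. This gives
\begin{equation}\label{eq:stop}
\E G(t_\nu,X_\nu)=\E G(t_{j_1},X_{j_1})+O\big(j_1^{-1/2}\,\E\bar G(t_{j_1},X_{j_1})\big).
\end{equation}

Let $s=2(\ell(t_*)-g)/t_*$. Using $-v^2/\tau\le-sv+s^2\tau/4$ in the integral formula for $\bar G$, we get for $t\le t_*/2$ and $z\ge0$
\[
G(t,X)\le C\bar G(t,X)\le C\Big(1+\frac{t+|X|}a\Big)e^{sX-s^2t/4}I_0 .
\]
For fixed $(t,X)$, \eqref{eq:G} shows that $G(t,X)\sim e^{sX-s^2t/4}I_0$ as $a\to\infty$. By dominated convergence, the right side of \eqref{eq:stop} is
\[
I_0\big(\M_{j_1}(s)e^{-s^2t_{j_1}/4}+O(j_1^{-1/2})+o(1)\big).
\]
The main term in the bracket is $\asymp1$ by \eqref{eq:mom}. It tends to $1/2$ when $s\to2$ and then $j_1\to\infty$.

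Since $G\le0$ above the line, $I\ge\E G(t_\nu,X_\nu)$. This proves both lower bounds. For the upper bounds, construct $G$ from $\ell+1$ and $g+1$, keeping the same $\nu$. The overshoot is at most $1$, so now $G(t_\nu,X_\nu)\ge0$, and $I\le\E G(t_\nu,X_\nu)$. This change multiplies $I_0$ by $1+O(1/a+1/g)$.\qed

\subsection{Proofs of Lemmas \ref{lem:dom} and \ref{lem:tv}.}
Let $Z$ be a random variable with the even Schwartz density $\hat\chi$. Then $\hat{\mathcal K}_R(\xi)=\P(\xi+Z/R\in[0,1])$.

\begin{proof}[Proof of Lemma \ref{lem:dom}]
The periodized kernel has eigenfunctions $e^{2\pi\ii pu/N}$, $p\in\mathbb Z$, with eigenvalues $\lambda_p=\hat{\mathcal K}_R(p/N)$. By \cite[Theorem 7]{HKPV}, $\Q_{R,N}$ is a mixture of projection processes: keep each eigenfunction independently with probability $\lambda_p$, and project on the span of those kept. If exactly $p=0,\dots,N-1$ are kept, the process is $\P_N$. Hence
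\[
\Q_{R,N}\ge\prod_p(1-d_p)\;\P_N,\qquad d_p=|\lambda_p-\mathbf 1_{0\le p<N}| .
\]
For $0\le p<N$ we have $\lambda_p\ge\P(0\le Z\le1/2)>0$. For the other $p$ we have $\lambda_p\le1/2$. So $d_p\le1-c$ for all $p$. Moreover $d_p\le\P(|Z|\ge R\operatorname{dist}(p/N,\{0,1\}))$, so $\sum d_p\le CN/R$. The product is therefore at least $e^{-CN/R}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tv}]
We first show that the determinantal processes of two trace class kernels $0\le\mathcal K,\mathcal K'\le1$ are at total variation distance at most the trace norm $\|\mathcal K'-\mathcal K\|_1$. If $\mathcal K\le\mathcal K'$, the processes can be coupled so that the first is contained in the second \cite{Gol}, \cite[Theorem 3.8]{Lyons}. They then differ with probability at most $\operatorname{Tr}(\mathcal K'-\mathcal K)$.

In general, multiply both kernels by $1-\eta$. By the monotone case, this costs $o(1)$ as $\eta\to0$. Join the new kernels by the segment $\mathcal K_t=\mathcal K_0+t\mathcal G$, $0\le t\le1$. For $\e\le\eta$, both $\mathcal K_t$ and $\mathcal K_{t+\e}$ are at most $\mathcal K_t+\e\mathcal G_+\le1$. Their processes are thus at distance at most $\e\|\mathcal G\|_1$. Summing along the segment proves the bound.

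On $E$, the kernel $\mathcal K_R-\mathcal K_{R'}$ is an integral of rank one kernels. Its trace norm is at most $|E|\int|\hat{\mathcal K}_R-\hat{\mathcal K}_{R'}|\le4|E|\,\E|Z|/R'$. This gives the first claim.

The second claim compares the same kind of kernels as \cite{MM}. Conjugating by unimodular factors does not change the processes, and after doing so the two kernels differ by
\[
\frac{\sin\pi(u-v)}{N'}\;\varrho\Big(\frac{u-v}{N'}\Big),\qquad\varrho(t)=\frac1{\sin\pi t}-\frac1{\pi t}=\sum_{p\ge1}c_pt^p,\quad|c_p|\le C .
\]
By the binomial formula, $(u-v)^p$ has trace norm at most $(4a)^{p+1}$ on $[-2a,2a]$. Multiplying a kernel by $\sin\pi(u-v)$ does not increase its trace norm. So the difference has trace norm at most $C\sum_{p\ge1}(4a/N')^{p+1}\le C(a/N')^2$.
\end{proof}

\end{document}
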